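\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newcommand{\K}{\ensuremath{\Bbbk}}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\grHom}{\textup{grHom}}
\newcommand{\del}{\ensuremath{\partial}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Simplicity of algebras of differential operators]
{Simplicity of the algebras of differential operators on a free algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iyer and McCune \cite{IM} that the
differential operators on a free associative algebra form a simple algebra.
It requires no generators or normal form for these operators. The same
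argument shows that the algebras of $\beta$-differential and of quantum
differential operators are simple for every bicharacter $\beta$.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be an algebra over a field $\K$, and write $\lambda_r$ and $\rho_r$
for left and right multiplication by $r\in R$. In \cite{LR} V.A.~Lunts and
A.L.~Rosenberg attached to $R$ an algebra $D_{\K}(R)$ of
\textit{differential operators}, which is the classical one if $R$ is
commutative. To a graded algebra with a bicharacter $\beta$ they also attached
the algebras $D_{\beta}(R)$ of \textit{$\beta$-differential operators} and
$D_q(R)$ of \textit{quantum differential operators}.

If $R$ is commutative, a commutator with an element of $R$ lowers the order of
an operator, and so every nonzero ideal of $D_{\K}(R)$ meets $R$. This is the
usual first step towards simplicity; see \cite[Theorem 1.2]{B}. Over a
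noncommutative algebra such commutators need not lower the order.
U.N.~Iyer and T.C.~McCune showed that $D_{\K}(R)$ is nevertheless simple for
$R=\K\langle x_1,\cdots,x_n\rangle$, $n>1$ \cite[Theorem 3.4]{IM}. Theirs is
the only earlier proof known to us. It passes through a shuffle formula for
products of operators, generators for $D_{\K}(R)$, a spanning set, a rewriting
rule and a canonical form (Theorems 3.2 and 3.3, Propositions 3.7 and 3.8, and
Corollary 3.5 of \cite{IM}). The canonical form of an element of an ideal is
then reduced by successive commutators.

The proof given here needs none of this structure theory. It consists of two
lemmas. By the first, a nonzero ideal contains a single product
$\lambda_b\rho_c$ with $b,c\neq 0$; this comes straight from the definition of
$D_{\K}(R)$. By the second, the Leibniz rule removes one of the two factors at
the cost of raising the other to a power. Removing both leaves $1$.

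The first lemma rests on an identity of the shape $arb=bra$, a device which
goes back to Martindale's work on prime rings \cite{M}. Its conclusion is in
the spirit of the ideal intersection theorems for skew group rings and smash
products in \cite{FM} and \cite{BM}. The operators in the second lemma are the
components of the standard coproduct of the free algebra \cite[Chapter 1]{Re},
and they are also used in the proof in \cite{IM}.

Section \ref{S:prelim} recalls the definitions, and section \ref{S:free}
contains the whole proof.

The last two sections apply the same argument to the free algebra graded by
$\Z^n$. In section \ref{S:beta} we show that $D_{\beta}(R)$ is simple for every
$\beta$, which is stated in \cite[Theorem 4.1(18)]{IM} under restrictions on
$\beta$. In section \ref{S:q} we show that $D_q(R)$ is simple, as conjectured
in \cite[Remark 5.2(3)]{IM}. For the simplicity of $D_q$ on polynomial algebras
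and quantum spaces, see \cite{IJ} and the references there.

The field $\K$ is arbitrary throughout.

\section{Preliminaries}\label{S:prelim}

Algebras are associative and unital, and ideals are two sided. The space
$\Hom_{\K}(R,R)$ is an $R$-bimodule under
$r\varphi s=\lambda_r\varphi\lambda_s$, and we put
$[\varphi,r]=\varphi r-r\varphi$. The value of $\varphi$ at $r$ is always
written $\varphi(r)$. Following \cite{LR}, set $D^{-1}_{\K}(R)=0$, and for
$m\geq 0$ let $D^m_{\K}(R)$ be the subbimodule generated by
\[
Z^m=\{z\in\Hom_{\K}(R,R)\mid [z,r]\in D^{m-1}_{\K}(R)
\text{ for all } r\in R\}.
\]
The union of this increasing chain is $D_{\K}(R)$. The operators $\lambda_r$
and $\rho_s$ lie in $D^0_{\K}(R)$, and $\lambda_r\rho_s=\rho_s\lambda_r$.

The remaining definitions are needed only in sections \ref{S:beta} and
\ref{S:q}. Let $R$ be graded by an abelian group $\Gamma$, and let
$\beta:\Gamma\times\Gamma\to\K^*$ be a bicharacter. Write $d_x$ for the degree
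of a homogeneous element or operator $x$, and $\grHom_{\K}(R,R)$ for the span
of the homogeneous operators. Each $\gamma\in\Gamma$ gives an automorphism
$\sigma_{\gamma}$ of $R$, with $\sigma_{\gamma}(r)=\beta(\gamma,d_r)r$ for
homogeneous $r$. Set $D^{-1}_{\beta}(R)=D^{-1}_q(R)=0$. For $m\geq0$, let
$D^m_{\beta}(R)$ be the subbimodule of $\grHom_{\K}(R,R)$ generated by the
homogeneous $z$ with
\[
zr-\sigma_{d_z}(r)z\in D^{m-1}_{\beta}(R)\quad\text{for all } r\in R,
\]
and let $D^m_q(R)$ be the subbimodule generated by the homogeneous $z$ for
which there is a $\gamma\in\Gamma$ with
\[
zr-\sigma_{\gamma}(r)z\in D^{m-1}_{q}(R)\quad\text{for all } r\in R.
\]
The unions are $D_{\beta}(R)$ and $D_q(R)$. The first contains all $\lambda_r$,
as well as $\rho^{\beta}_r=\rho_r\sigma_{d_r}$ for homogeneous $r$. The second
contains all $\lambda_r$, $\rho_r$ and $\sigma_{\gamma}$.

The only result we quote is that $D_{\K}(R)$, $D_{\beta}(R)$ and $D_q(R)$ are
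closed under composition, and so are algebras \cite{LR}.

\section{The free algebra}\label{S:free}

From now on $R=\K\langle x_1,\cdots,x_n\rangle$ with $n\geq1$. The length of a
word $w$ in the $x_i$ is $|w|$, and the empty word is $\emptyset$.

\begin{lemma}\label{L:product}
Every nonzero ideal $I$ of $D_{\K}(R)$ contains $\lambda_b\rho_c$ for some
nonzero $b,c\in R$.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a subbimodule $F$ of $D_{\K}(R)$ maximal subject to
$F\cap I=0$. As $F\neq D_{\K}(R)$, there is a least $m$ with
$Z^m\not\subset F$. Take $z\in Z^m\setminus F$. Since
$D^{m-1}_{\K}(R)\subset F$, we have $zr\equiv rz \pmod F$ for all $r\in R$.
So $F+Rz$ is a subbimodule larger than $F$, and it must contain some nonzero
$\psi\in I$. Write $\psi\equiv bz\pmod F$. Here $b\neq0$, because
$\psi\notin F$. For every $r\in R$,
\[
\psi\, rb\equiv bzrb\equiv brbz\equiv br\,\psi \pmod F.
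\]
The two ends lie in $I$, and $F\cap I=0$, so they are equal. Evaluate them at
an $s\in R$ for which $c=\psi(s)$ is nonzero. This gives $\psi(rbs)=brc$ for
all $r\in R$, that is, $\lambda_b\rho_c=\psi\rho_{bs}\in I$.
\end{proof}

\begin{definition}\label{D:del}
Let $T:R\to R\otimes_{\K}R$ be the algebra homomorphism with
$T(x_i)=x_i\otimes1+1\otimes x_i$. Define linear operators $\del_w$ on $R$,
one for each word $w$, by
\[
T(a)=\sum_w w\otimes\del_w(a).
\]
\end{definition}

Thus $\del_w$ acts on a word by deleting $w$ as a subsequence in all possible
ways and adding up the results. In particular $\del_{\emptyset}$ is the
identity, and $\del_w(v)=\delta_{v,w}$ for words $v$ with $|v|\leq|w|$. Hence
\begin{equation}\label{E:top}
\del_w(a)\in\K^*\quad\text{if $a\neq0$ and $w$ is a longest word occurring
in $a$.}
\end{equation}
Since $T$ is multiplicative, $\del_w(ab)=\sum_{uv=w}\del_u(a)\del_v(b)$,
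where the words $u,v$ may be empty. In terms of operators,
\begin{equation}\label{E:leibniz}
\del_w\lambda_a=\sum_{uv=w}\lambda_{\del_u(a)}\del_v,
\qquad
\del_w\rho_a=\sum_{vu=w}\rho_{\del_u(a)}\del_v .
\end{equation}
In the first sum the term with $u=\emptyset$ is $\lambda_a\del_w$, and all
other terms have $|v|<|w|$. So $\del_w\in D^{|w|}_{\K}(R)$, by induction on
$|w|$.

\begin{lemma}\label{L:remove}
Let $I$ be an ideal of $D_{\K}(R)$ containing $\lambda_b\rho_c$, where
$b,c\neq0$. Then $I$ contains a power of $\rho_c$ and a power of $\lambda_b$.
\end{lemma}

\begin{proof}
We show by induction on $|w|$ that $\lambda_{\del_w(b)}\rho_c^{|w|+1}\in I$
for every word $w$. By \eqref{E:leibniz}, and because $\rho_c$ commutes with
left multiplications, $I$ contains
\[
\rho_c^{|w|}\,\del_w\,(\lambda_b\rho_c)
=\sum_{uv=w}\lambda_{\del_u(b)}\,\rho_c^{|w|}\,\del_v\,\rho_c .
\]
The terms with $u\neq w$ have $|u|+1\leq|w|$, so they lie in $I$ by induction.
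Therefore so does the remaining term, which is
$\lambda_{\del_w(b)}\rho_c^{|w|+1}$.

Taking for $w$ a longest word of $b$, we get $\rho_c^{|w|+1}\in I$ from
\eqref{E:top}. For the power of $\lambda_b$, exchange the roles of $\lambda_b$
and $\rho_c$ and use the second formula in \eqref{E:leibniz}.
\end{proof}

\begin{theorem}[Iyer--McCune]\label{T:simple}
For a free algebra $R$ over any field, $D_{\K}(R)$ is simple.
\end{theorem}

\begin{proof}
Let $I$ be a nonzero ideal. By Lemmas \ref{L:product} and \ref{L:remove}, it
contains $\rho_c^N=\lambda_1\rho_{c^N}$ for some $c\neq0$ and some $N$. As $R$
is a domain, $c^N\neq0$. By Lemma \ref{L:remove} again, $I$ contains a power of
$\lambda_1$, which is the identity.
\end{proof}

\begin{remark}
The proof applies unchanged to a free algebra on infinitely many generators.
Freeness plays no part in Lemma \ref{L:product}. Its proof shows that for any
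prime algebra $A$, every nonzero ideal of $D_{\K}(A)$ has nonzero intersection
with $D^0_{\K}(A)$.
\end{remark}

\section{$\beta$-differential operators on the graded free algebra}
\label{S:beta}

Grade $R$ by $\Gamma=\Z^n$, giving $x_i$ the degree $e_i$, the $i$-th standard
basis vector. Let $\beta$ be any bicharacter of $\Z^n$. The place of $\rho_c$
is now taken by $\rho_c^{\beta}$, which has been defined for homogeneous $c$,
so we begin with a reduction to homogeneous elements.

\begin{lemma}\label{L:graded}
Every ideal $I$ of $D_{\beta}(R)$ is graded.
\end{lemma}

\begin{proof}
For $k\in\Z_{\geq0}^n$, let $E_k$ be the operator of degree $0$ which
multiplies the elements of degree $\gamma$ by $\prod_i\binom{\gamma_i}{k_i}$.
Pascal's rule gives $[E_k,x_i]=x_iE_{k-e_i}$, where the right side is $0$ if
$k_i=0$. Since $[E_k,rs]=[E_k,r]s+r[E_k,s]$, induction shows that
$E_k\in D_{\beta}^{k_1+\cdots+k_n}(R)$.

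Let $t_1,\cdots,t_n$ be central variables, and put
$(1+t)^{\gamma}=\prod_i(1+t_i)^{\gamma_i}$ for $\gamma\in\Z^n$. The series
$E=\sum_kE_kt^k$ has constant term $1$, so it is a unit of
$D_{\beta}(R)[[t_1,\cdots,t_n]]$. It sends a homogeneous $r\in R$ to
$(1+t)^{d_r}r$. So if $\varphi\in I$ has homogeneous components
$\varphi_{\gamma}$, then
\[
\sum_{\gamma}(1+t)^{\gamma}\varphi_{\gamma}=E\varphi E^{-1}
\in I[[t_1,\cdots,t_n]].
\]
The series $(1+t)^{\gamma}$ are linearly independent over $\K$. Hence every
linear form on $D_{\beta}(R)$ which vanishes on $I$ vanishes on each
$\varphi_{\gamma}$, and $\varphi_{\gamma}\in I$.
\end{proof}

Next we twist Definition \ref{D:del} in the manner familiar from quantum groups
(compare \cite[1.2]{L}).

\begin{definition}
Give $R\otimes_{\K}R$ the associative product
\[
(u\otimes a)(v\otimes b)=uv\otimes\sigma_{-d_v}(a)b
\quad\text{for words $u,v$ and $a,b\in R$.}
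\]
Let $T^{\beta}$ be the homomorphism from $R$ to this algebra with
$T^{\beta}(x_i)=x_i\otimes1+1\otimes x_i$, and write
$T^{\beta}(a)=\sum_ww\otimes\del^{\beta}_w(a)$.
\end{definition}

The operator $\del_w^{\beta}$ has degree $-d_w$. As before,
$\del^{\beta}_{\emptyset}$ is the identity and $\del^{\beta}_w(v)=\delta_{v,w}$
for $|v|\leq|w|$, so \eqref{E:top} holds for $\del^{\beta}_w$. The Leibniz rule
becomes
$\del^{\beta}_w(ab)=\sum_{uv=w}\sigma_{-d_v}(\del^{\beta}_u(a))\,
\del^{\beta}_v(b)$. For homogeneous $a$ it gives
\begin{align}
\del^{\beta}_w\lambda_a
&=\sum_{uv=w}\beta(d_v,d_u-d_a)\,\lambda_{\del^{\beta}_u(a)}\del^{\beta}_v,
\label{E:betaleft}\\
\del^{\beta}_w\rho^{\beta}_a
&=\sum_{vu=w}\beta(d_a,d_v)\,\rho^{\beta}_{\del^{\beta}_u(a)}\del^{\beta}_v.
\label{E:betaright}
\end{align}
The term of \eqref{E:betaleft} with $u=\emptyset$ is
$\sigma_{-d_w}(a)\del^{\beta}_w$. So $\del_w^{\beta}\in D_{\beta}^{|w|}(R)$, by
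induction on $|w|$.

\begin{theorem}\label{T:beta}
For every bicharacter $\beta$ of $\Z^n$, the algebra $D_{\beta}(R)$ is simple.
\end{theorem}

\begin{proof}
Let $I$ be a nonzero ideal, and let $F$ be maximal among the graded
subbimodules of $D_{\beta}(R)$ with $F\cap I=0$. The first $D^m_{\beta}(R)$ not
contained in $F$ has a homogeneous generator $z\notin F$ with
$zr\equiv\sigma(r)z\pmod F$ for all $r\in R$, where $\sigma=\sigma_{d_z}$. Then
$F+Rz$ is a larger graded subbimodule. By Lemma \ref{L:graded} it contains a
nonzero homogeneous $\psi\in I$. Write $\psi\equiv bz\pmod F$ with $b\neq0$
homogeneous of degree $d_{\psi}-d_z$, and put $b'=\sigma^{-1}(b)$. For every
$r\in R$,
\begin{equation}\label{E:twisted}
\psi\,rb'\equiv bzrb'\equiv b\sigma(r)bz\equiv b\sigma(r)\,\psi\pmod F,
\end{equation}
and the two ends are equal because they lie in $I$. Evaluating them at a word
$s$ with $c=\psi(s)\neq0$ gives $\psi\rho_{b's}=\lambda_b\rho_c\sigma$. Compose
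on the right with $\sigma_{d_b+d_s}$. Since $d_c=d_z+d_b+d_s$, we obtain
$\lambda_b\rho^{\beta}_c=\psi\rho^{\beta}_{b's}\in I$.

For homogeneous $a$ we have
$\rho^{\beta}_c\lambda_a=\beta(d_c,d_a)\lambda_a\rho^{\beta}_c$. So by
\eqref{E:betaleft}, $I$ contains
\[
(\rho^{\beta}_c)^{|w|}\,\del^{\beta}_w\,(\lambda_b\rho^{\beta}_c)
=\sum_{uv=w}\alpha_{u,v}\,\lambda_{\del^{\beta}_u(b)}\,
(\rho^{\beta}_c)^{|w|}\,\del^{\beta}_v\,\rho^{\beta}_c
\]
for certain $\alpha_{u,v}\in\K^*$. As in Lemma \ref{L:remove}, induction gives
$\lambda_{\del^{\beta}_w(b)}(\rho^{\beta}_c)^{|w|+1}\in I$ for all $w$, and
hence $(\rho^{\beta}_c)^N\in I$ for some $N$. This power is a nonzero scalar
multiple of $\rho^{\beta}_a$, where $a=c^N\neq0$. Now \eqref{E:betaright} and
induction on $|w|$ give $\rho^{\beta}_{\del^{\beta}_w(a)}\in I$ for all $w$.
When $w$ is a longest word of $a$, this operator is a nonzero scalar.
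\end{proof}

\section{Quantum differential operators on the graded free algebra}
\label{S:q}

We keep the grading of section \ref{S:beta}. Here the twist $\sigma$ is a unit
of the algebra of operators, and the untwisted operators $\del_w$ suffice.

\begin{theorem}\label{T:q}
For every bicharacter $\beta$ of $\Z^n$, the algebra $D_q(R)$ is simple.
\end{theorem}

\begin{proof}
Let $I$ be a nonzero ideal, and let $F$ be maximal among all subbimodules of
$D_q(R)$ with $F\cap I=0$. The first $D^m_q(R)$ not contained in $F$ has a
generator $z\notin F$ with $zr\equiv\sigma(r)z\pmod F$ for all $r\in R$, where
$\sigma=\sigma_{\gamma}$ for some $\gamma$. The larger subbimodule $F+Rz$
contains a nonzero $\psi\in I$, and $\psi\equiv bz\pmod F$ with $b\neq0$. Put
$b'=\sigma^{-1}(b)$. Then \eqref{E:twisted} holds, and its two ends are again
equal. Choosing $s\in R$ with $c=\psi(s)\neq0$, we get
\[
\lambda_b\rho_c=\psi\rho_{b's}\sigma_{-\gamma}\in I.
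\]

Each $\del_w$ is homogeneous, so \eqref{E:leibniz} and induction show that
$\del_w\in D_q^{|w|}(R)$. The proof of Lemma \ref{L:remove} multiplies elements
of the ideal only by operators $\lambda_r$, $\rho_r$ and $\del_w$, so that
lemma holds for ideals of $D_q(R)$. Applying it twice, as in Theorem
\ref{T:simple}, gives $1\in I$.
\end{proof}

\end{document}
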